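\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\visit}{\mbox{\sc Visit}}

\title{Optimal Ancestry Labels by Rounding the DFS Counter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraigniaud and Korman proved that ancestry in $n$-node forests can be decided
from labels of $\log_2 n+3\log_2\log n+O(\log\log\log n)$ bits, with linear
construction time and constant query time. We give a short proof of this
theorem. It reaches $\log_2 n+2\log_2\log n+O(1)$ bits, as does the simplest
earlier proof that we know, due to Dahlgaard, Knudsen and Rotbart. The labels
come from a depth-first search that visits a heaviest child last and, on
leaving a node, rounds its counter up to a multiple of a power of two. The
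analysis is one counting argument, with no tree decomposition and no
recurrence. The decoder is plain interval containment, which answers a question
of Fraigniaud and Korman. As by-products, we obtain labels of
$\log_2 n+2\log_2\log d+O(1)$ bits for forests of depth at most $d$, and
universal posets of size $O(n^p\log^{2p}n)$ for tree-dimension at most $p$.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A labeling scheme stores a relation in the names of the objects that it
relates, so that a query needs no other data. The best known example is
ancestry in rooted trees, which is used for indexing XML documents~\cite{AAKMR}.

\paragraph{The ancestry-labeling problem:}
Name the nodes of a rooted forest by short bit strings, so that the names of
$u$ and $v$ alone tell whether $u$ is an ancestor of $v$.

\bigskip

Kannan, Naor and Rudich~\cite{KNR} solved it with $2\lceil\log n\rceil$ bits.
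(Logarithms are binary.) They number the nodes in depth-first (DFS) order and
give each node the interval formed by the numbers of its descendants. Ancestry
is then interval containment. A series of improvements led to
$\log n+O(\sqrt{\log n})$ bits~\cite{AAKMR}, while Alstrup, Bille and
Rauhe~\cite{ABR} showed that $\log n+\Omega(\log\log n)$ bits are necessary.
Fraigniaud and Korman~\cite[Theorem~3]{FK} closed the gap with a scheme for all
forests that has label size $\log n+3\log\log n+O(\log\log\log n)$, linear
construction time and constant query time. We show that this theorem follows
from the original DFS scheme by fixing the last child of each node and adding
one instruction.

\subsection{Related work}

\subsubsection{Labeling schemes}

The proof in~\cite{FK} first treats forests whose \emph{spine decomposition} is
shallow. It then reduces the general case to this one by a \emph{folding
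decomposition}, and adds a second decoding test for the ancestry relations that
folding destroys. Its authors ask, at the end of their Section~4, whether
containment alone can achieve $\log n+O(\log\log n)$ bits.

The work closest to ours is the much simpler scheme of Dahlgaard, Knudsen and
Rotbart~\cite{DKR}, with $\lceil\log n\rceil+2\lceil\log\log n\rceil+3$ bits.
It visits children by increasing subtree size, and rounds the \emph{length} of
each interval up to the form $\lfloor 2^{j/\lceil\log n\rceil}\rfloor$. To keep
the roundings from compounding along a path, the interval of a child is allowed
to stick out of that of its parent. Containment is therefore replaced by a
weaker test, on a left endpoint only. The algorithm maintains both the largest
left endpoint and the largest right endpoint in each subtree, and the proof
bounds the two by simultaneous induction. Gawrychowski, Janczewski and
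{\L}opusza\'nski~\cite[Section~3.1]{GJL} give a concise version of this scheme.
It processes one heavy path at a time, shifts the intervals of the subtrees
hanging from it, and solves a recurrence over the light depth.

Our ingredients have precedents. From~\cite{DKR} we take the idea of visiting a
heaviest child last, which goes back to the heavy paths of Sleator and
Tarjan~\cite{ST}, and the relative precision of about $1/\log n$.
From~\cite{FK} we take the idea of placing endpoints on a grid that gets coarser
as subtrees grow. Alignment to powers of two is used for adjacency labels by
Alstrup, Dahlgaard and Knudsen~\cite{ADK} and by Rotbart~\cite{Rot}.
Gordon~\cite{Gor} places interval midpoints on dyadic grids, indexed by subtree
size, to represent all \emph{ordered} forests with
$n\,2^{O(\sqrt{\log n})}$ intervals.

\subsubsection{Universal posets}

Fraigniaud and Korman~\cite{FK} derive from their scheme a universal poset of
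size $O(n^p\log^{3p+o(p)}n)$ for the $n$-element posets of tree-dimension at
most $p$. This requires modifying their decoder and checking, case by case,
that it is transitive on labels taken from different forests. The test
of~\cite{DKR} is not transitive on arbitrary intervals, so it does not directly
define a poset either.

\subsection{Our contributions}

We round the \emph{DFS counter itself}, instead of the length of an interval.
Rounding a second time to the same grid changes nothing, so the roundings along
a heavy path do not compound even though the intervals stay nested. This
removes three things from the proofs in~\cite{DKR,GJL}.
\begin{itemize}
\item No interval sticks out of its parent's. One counter suffices, and
correctness is the usual nesting property of DFS.
\item There is no induction or recurrence. The loss due to rounding is bounded
by adding up the sizes of disjoint subtrees (Lemma~\ref{lem:length}).
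\item There are no fractional powers to compute or invert. The decoder performs
a few integer operations.
\end{itemize}
The result (Theorem~\ref{thm:main}) implies the main theorem of~\cite{FK},
including its time bounds. Its label size equals that of~\cite{DKR} up to an
additive constant. It also answers the containment question of~\cite{FK}
positively.

The same argument improves both applications in~\cite{FK}. For forests of depth
at most $d$, the label size drops from $\log n+2\log d+O(1)$ to
$\log n+2\log\log d+O(1)$. The size of the universal poset drops to
$O(n^p\log^{2p}n)$.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the
whole proof of the main theorem, and relies on no earlier result.
Sections~\ref{sec:depth} and~\ref{sec:poset} give the two applications, and
Section~\ref{sec:further} states what remains open.

\section{Preliminaries}\label{sec:prelim}

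Forests are rooted. Every node is an ancestor and a descendant of itself, and
we say \emph{strict} to exclude this case. The \emph{weight} $w(u)$ is the
number of descendants of $u$. A forest has \emph{depth} at most $d$ if no node
has more than $d$ ancestors. We write $[a,b)$ for $\{a,a+1,\dots,b-1\}$.

An \emph{ancestry-labeling scheme} consists of a \emph{marker} $\cM$, which
gives a bit string $L(u)$ to each node $u$ of a forest, and a \emph{decoder}
$\cD$. The decoder receives the strings $L(u)$ and $L(v)$ of two nodes of one
forest, and must decide whether $u$ is an ancestor of $v$. It is given neither
the forest nor its size, but, as in~\cite{FK,DKR}, it sees the length of a
label. The \emph{label size} is the length of the longest label. Time is
measured as in~\cite{FK}, on a RAM with $\Theta(\log n)$-bit words and
unit-cost integer arithmetic, shifts and comparisons. That model also allows
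finding the lowest 1-bit of a word, which we use only in
Section~\ref{sec:depth}.

\section{The general ancestry-labeling scheme}\label{sec:main}

\subsection{Informal description}

A node $u$ stores the left endpoint of its DFS interval exactly. The right
endpoint is pushed to the next multiple of a power of two close to
$w(u)/\log n$. There are $O(\log n)$ choices for this power. If the interval
has length $O(w(u))$, there are then only $O(\log n)$ choices for its right
endpoint. So we need to show that the pushes add up to little. This holds
because a node that uses the same power as its last child finds the counter
already rounded.

\subsection{The marker algorithm $\cM$}

Let $F$ be a forest with $n\ge 2$ nodes. The label length will be the least
positive integer $\ell$ with $2^\ell\ge 8n\ell^2$. By minimality,
$\ell<\log n+2\log\ell+4$. Hence $\ell=O(\log n)$, and so
$\ell\le\log n+2\log\log n+O(1)$.

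The \emph{level} of a node $u$ is $k(u)=\lfloor\log(1+w(u)/\ell)\rfloor$, a
nondecreasing function of its weight. Since $\ell\ge 2$ and $w(u)<2^\ell$, we
have
\begin{equation}\label{eq:level}
0\le k(u)<\ell
\qquad\text{and}\qquad
2^{k(u)}-1\;\le\; w(u)/\ell\;<\;2^{k(u)+1}.
\end{equation}

\paragraph{The interval assignment:}
Set a global counter $t$ to $0$, and call $\visit$ on each root in turn.
\begin{quote}
$\visit(u)$:
\begin{enumerate}
\item Set $a(u)=t$, and increase $t$ by $1$.
\item Call $\visit$ on each child of $u$, keeping a child of maximum weight for
last.
\item Round $t$ up to a multiple of $2^{k(u)}$, and set $b(u)=t$.
\end{enumerate}
\end{quote}
The rounding leaves $t$ unchanged if it is already such a multiple. The
interval of $u$ is $I(u)=[a(u),b(u))$.

\begin{lemma}\label{lem:nest}
A node $u$ is an ancestor of a node $v$ if and only if $I(v)\subseteq I(u)$.
\end{lemma}

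\begin{proof}
The counter never decreases, and it increases in Step~1. So every interval is
nonempty. If one node is a strict ancestor of another, its visit encloses the
other's, and its interval strictly contains the other's. If neither node is an
ancestor of the other, one visit ends before the other begins, and the
intervals are disjoint.
\end{proof}

\begin{lemma}\label{lem:length}
For every node $u$, we have $b(u)-a(u)\le 2w(u)$.
\end{lemma}

\begin{proof}
During $\visit(u)$, Step~1 adds $w(u)$ to the counter in total. We show that
Step~3 adds at most as much. Say that a node $v$ \emph{jumps} if its rounding
changes $t$. By~\eqref{eq:level}, such a jump adds at most $w(v)/\ell$.

A node $v$ with a strict descendant $x$ of the same level does not jump.
Indeed, the last child $y$ of $v$ satisfies $w(x)\le w(y)\le w(v)$, so it has
that level too. The rounding at $v$ comes right after the rounding at $y$, and
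thus has no effect.

Hence the descendants of $u$ that jump and have a given level are the roots of
disjoint subtrees. Their weights sum to at most $w(u)$, so together they add at
most $w(u)/\ell$. There are at most $\ell$ levels.
\end{proof}

\paragraph{The label assignment:}
Let $q(u)=\lfloor (b(u)-a(u))/2^{k(u)}\rfloor$. Lemma~\ref{lem:length}
and~\eqref{eq:level} give $q(u)<4\ell$. Lemma~\ref{lem:length}, summed over the
roots, gives $a(u)<2n$. The label $L(u)$ is the integer
\begin{equation}\label{eq:label}
\bigl(a(u)\cdot\ell+k(u)\bigr)\cdot 4\ell+q(u),
\end{equation}
written on exactly $\ell$ bits. It fits, being less than
$2n\cdot\ell\cdot4\ell\le 2^\ell$.

The marker runs in $O(n)$ time. It finds $\ell$ by trying $1,2,\dots$, and
tabulates the levels of the weights $1,\dots,n$ in one increasing sweep. One
traversal computes the weights and the heaviest children, and a second one
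computes the labels. All numbers involved have $O(\log n)$ bits.

\subsection{The decoder algorithm $\cD$}

The decoder reads $\ell$ as the length of $L(u)$. It
divides~\eqref{eq:label} with remainder by $4\ell$, and then by $\ell$, to get
$q(u)$, $k(u)$ and $a(u)$. Since $b(u)$ is a multiple of $2^{k(u)}$, the
definition of $q(u)$ gives
\[
b(u)=2^{k(u)}\Bigl(\bigl\lceil a(u)/2^{k(u)}\bigr\rceil+q(u)\Bigr).
\]
The decoder recovers $I(v)$ in the same way, and accepts if and only if
$I(v)\subseteq I(u)$. This takes constant time, and is correct by
Lemma~\ref{lem:nest}. We have proved the main theorem.

\begin{theorem}\label{thm:main}
The family of all forests has an ancestry-labeling scheme with label size
$\log n+2\log\log n+O(1)$ on $n$-node forests. The marker takes $O(n)$ time.
The decoder takes constant time, and answers by testing containment of the two
intervals that the labels encode.
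\end{theorem}

\section{Forests of bounded depth}\label{sec:depth}

Fix $d\ge 2$, and let $F$ have $n\ge d$ nodes and depth at most $d$. In such a
forest few nodes have large weight, and we can afford to round both of their
endpoints, as is done in~\cite[Section~3]{FK}. Put $s=\lceil\log d\rceil+2$,
and now take $\ell=3s$.

Call $u$ \emph{small} if $w(u)<2^\ell=8^s$. Small nodes are visited exactly as
before, and~\eqref{eq:level} holds for them. Any other node $u$ has a
\emph{class} $i\ge s$, defined by $8^i\le w(u)<8^{i+1}$. For such a node, we
round $t$ up to a multiple of $4^i$ twice: before Step~1, and in place of the
rounding in Step~3. The proof of Lemma~\ref{lem:nest} is unaffected. So is the
proof of Lemma~\ref{lem:length} for a small node, as its descendants are small.

\begin{lemma}\label{lem:depth}
For every node $u$, the modified $\visit(u)$ increases $t$ by at most $3w(u)$.
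\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:length} to the maximal subtrees of small nodes below $u$.
It shows that Step~1 and the roundings at small nodes add at most $2w(u)$ in
total. Each node has at most $d$ ancestors, so the weights of the descendants
of $u$ sum to at most $d\,w(u)$. Hence at most $d\,w(u)/8^i$ of them have class
$i$, and the roundings at each of these add less than $2\cdot4^i$. Summing over
the classes gives at most
$\sum_{i\ge s}2d\,w(u)/2^i=4d\,w(u)/2^s\le w(u)$.
\end{proof}

\begin{theorem}\label{thm:depth}
For every $d\ge2$, the forests of depth at most $d$ have an ancestry-labeling
scheme with label size $\log n+2\log\log d+O(1)$ on forests with $n\ge d$
nodes. The marker takes $O(n)$ time and the decoder takes constant time.
\end{theorem}

\begin{proof}
The scheme depends on $d$, so the decoder knows $\ell$. By
Lemma~\ref{lem:depth}, all endpoints are at most $3n$. One bit of the label
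tells whether $u$ is small. If it is, the rest of the label is the
integer~\eqref{eq:label}, which is less than $12n\ell^2$.

If $u$ has class $i$, then $4^i$ divides both $a(u)$ and $b(u)$, and
$r=(b(u)-a(u))/4^i<24\cdot 2^i<2^{i+5}$. Following~\cite{ADK}, we use the
trailing zeros of $a(u)$ as storage. The rest of the label is
\[
64\,a(u)+2^{i+1}r+2^i .
\]
The first term is a multiple of $2^{2i+6}$, and the other two sum to less than
$2^{2i+6}$. So the lowest 1-bit reveals $i$, after which $r$ and $a(u)$ can be
read off. This integer is less than $64(a(u)+4^i)\le 64\,b(u)\le192n$, and
hence also less than $12n\ell^2$.

Thus $1+\lceil\log(12n\ell^2)\rceil$ bits suffice, where $\ell=O(\log d)$. The
decoder recovers both intervals in constant time and tests containment. The
classes are tabulated like the levels, so the marker remains linear.
\end{proof}

\section{Small universal posets}\label{sec:poset}

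A finite poset has \emph{tree-dimension} at most $p$ if there are forests
$F_1,\dots,F_p$ on its elements such that $x\le y$ exactly when $x$ is an
ancestor of $y$ in every $F_j$. A poset is \emph{universal} for a family if it
contains each member as an induced suborder. Since containment is a partial
order on all intervals, the product construction of~\cite[Section~5]{FK}
applies to our scheme as it stands.

\begin{theorem}\label{thm:poset}
For every fixed $p$, the $n$-element posets of tree-dimension at most $p$ have
a universal poset of size $O(n^p\log^{2p}n)$.
\end{theorem}

\begin{proof}
Let $U$ be the set of all intervals that the marker of Section~\ref{sec:main}
assigns in $n$-node forests, ordered by $\supseteq$. Each is determined by the
integer~\eqref{eq:label}, so $|U|\le 8n\ell^2=O(n\log^2n)$. Order $U^p$
coordinatewise. Given a poset defined by $F_1,\dots,F_p$, map $x$ to
$(I_1(x),\dots,I_p(x))$, where $I_j$ is the interval assignment of $F_j$. By
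Lemma~\ref{lem:nest}, $x\le y$ if and only if $I_j(x)\supseteq I_j(y)$ for all
$j$. The map is therefore an embedding as an induced suborder.
\end{proof}

\section{Further work}\label{sec:further}

The lower bound of~\cite{ABR} is $\log n+\log\log n-O(1)$ bits, so the best
coefficient of $\log\log n$ lies between $1$ and $2$. Our labels spend
$\log\log n$ bits on the level $k(u)$ and as many on the offset $q(u)$. We do
not know whether one of the two can be saved, even for decoders that only test
interval containment.

\end{document}
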